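\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bc}{\mathbf c}
\newcommand{\bC}{\mathbf C}
\newcommand{\eps}{\varepsilon}

\title[Factorization Property for Quantum Homogeneous Spaces]{Kirchberg's Factorization Property for Universal Quantum Groups and Their Homogeneous Spaces}
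\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The discrete duals of $U_F^+$ and $O_F^+$ have Kirchberg's factorization property for every parameter matrix $F$, whether or not the Haar state is a trace. If $F$ has size at least $3$, every ergodic action of these quantum groups has the factorization property as well.
\end{abstract}

\maketitle

\section{Introduction}

Wassermann \cite{Was} proved that the left and right regular representations of a free group combine to a representation of $C^*(\mathbb F_2)\otimes_{\min}C^*(\mathbb F_2)$. Kirchberg \cite{Kir94} studied this \emph{factorization property} for general discrete groups, and showed that it amounts to amenability of the canonical trace on the full group $C^*$-algebra. It implies that the group von Neumann algebra is Connes embeddable. By Thom \cite{Thom}, the converse is false.

Bhattacharya and Wang \cite{BW} introduced the property for discrete quantum groups of Kac type. Using generation theorems of Brannan, Collins and Vergnioux \cite{BCV}, they proved it for $\widehat{U_n^+}$ and $\widehat{O_n^+}$ when $n\ne3$. Chirvasitu \cite{Chi20} settled $n=3$. In fact all these duals are residually finite \cite{Chi15,Chi20}, which implies the factorization property by \cite{BBCW}.

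The quantum groups $U_n^+$ and $O_n^+$ belong to the families $U_F^+$ and $O_F^+$ of Van Daele and Wang \cite{VDW}, whose members are of Kac type only when $F$ is a multiple of a unitary. The non-Kac case is deferred at the end of \cite{BW}. The definition itself needs no trace. Let $G$ be a compact quantum group with full $C^*$-algebra $C(G)$ and unitary antipode $R$. Let $\lambda$ be the GNS representation of the Haar state and $J$ its modular conjugation. The right regular representation is $\rho(b)=J\lambda(R(b))^*J$, and $\hat G$ has the factorization property if
\[
a\otimes b\longmapsto\lambda(a)\rho(b)
\]
is continuous on $C(G)\otimes_{\min}C(G)$. The proofs cited above do need a trace. They rest on convolution of amenable traces, or on finite dimensional representations, and both see only the Kac part of $G$.

We prove the following two statements.
\begin{enumerate}
\item $\widehat{U_F^+}$ and $\widehat{O_F^+}$ have the factorization property for every $F$ (Theorem \ref{main}).
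\item If $F$ has size at least $3$, the invariant state of \emph{every} ergodic action of $U_F^+$ or $O_F^+$ has the factorization property (Theorem \ref{ergodic}).
\end{enumerate}
The second statement goes beyond \cite{BW,Chi20} already for $F=I_n$, since those papers concern the action of $G$ on itself.

The proof uses no generation by quantum subgroups. We construct approximate solutions of the defining relations inside a free Araki--Woods factor, and then dilate approximate solutions to exact ones. The dilation uses Voigt's complementary series \cite{Voi}, in the form given by De Commer, Freslon and Yamashita \cite{DFY}. It also uses the technique of lifting a homotopy along a quasicentral approximate unit, which goes back to Voiculescu \cite{V91}; see also \cite{CS,Shu}. For the link between lifting and dilation in the case of groups, see \cite{FW}. The approximate solutions come from a second variation argument, in the spirit of Subag's Hessian descent \cite{Sub}. The operator in the second variation is an analogue of Vergnioux's edge-reversing operator \cite{Ver}.

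Section 2 fixes notation and reduces ergodic actions to algebras attached to weighted graphs. Section 3 shows that these algebras have the lifting property. Section 4 constructs the approximate solutions for $SU_q(2)$. Section 5 transports them to arbitrary graphs and deduces the two theorems.

\section{Preliminaries}

Inner products are linear in the second variable. Functionals act on matrices entrywise. We write $\bar Y=(Y_{ij}^*)$, $Y^t=(Y_{ji})$ and $Y^{-*}=(Y^*)^{-1}$. We refer to \cite{Oza} for the lifting property, WEP and QWEP.

\begin{definition}
Let $\varphi$ be a state on a $C^*$-algebra $A$ whose GNS vector is separating for $\pi_\varphi(A)''$. The pair $(A,\varphi)$ has the \textbf{factorization property} if $a\otimes b^{\op}\mapsto\pi_\varphi(a)J\pi_\varphi(b)^*J$ is continuous on $A\otimes_{\min}A^{\op}$.
\end{definition}

For a Haar state this is the property of the introduction, and for a trace it is amenability. Since the GNS vector is cyclic, it is equivalent to min-continuity of the state
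\[
\hat\varphi(a\otimes b^{\op})=\varphi(a\,\sigma^\varphi_{-i/2}(b)).
\]
Hence it passes to matrix algebras and to corners by projections in the centralizer. It also pulls back along state preserving homomorphisms that intertwine the modular groups.

\begin{lemma}\label{criterion}
Let $A$ have the lifting property and be generated by countably many contractions $a_i$, and let $\varphi$ be a state on $A$. Let $N$ be a QWEP von Neumann algebra with a faithful normal state $\psi$. Suppose that contractions $a_{i,k}\in N$ satisfy $\sigma_t^\psi(a_{i,k})=\lambda_i^{it}a_{i,k}$, and that their $*$-moments converge to those of the $a_i$ as $k\to\infty$. Then $(A,\varphi)$ has the factorization property.
\end{lemma}

\begin{proof}
In the limit $\varphi(a_ib)=\lambda_i\varphi(ba_i)$. So the GNS vector is separating and $\sigma_t^\varphi(a_i)=\lambda_i^{it}a_i$.

Let $\cF$ be the universal $C^*$-algebra on countably many contractions, with the obvious maps $\pi:\cF\to A$ and $\pi_k:\cF\to N$. Write $N$ as a quotient of a WEP algebra $B$. As $\cF$ is projective, $\pi_k$ lifts to $B$. By Kirchberg's theorem \cite{Kir93}, $B\otimes_{\min}\cF^{\op}=B\otimes_{\max}\cF^{\op}$. Thus the states $\hat\psi\circ(\pi_k\otimes\pi_k^{\op})$ are min-continuous. They converge to $\hat\varphi\circ(\pi\otimes\pi^{\op})$, because $\lambda_i$ does not depend on $k$. Now compose with a completely positive contractive section of $\pi$ in each leg.
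\end{proof}

Let $F\in GL_n(\mathbb C)$ and put $\Gamma g=F\bar gF^{-1}$. The algebra $C(U_F^+)$ is universal for a matrix $g$ such that $g$ and $\Gamma g$ are unitary. If $F\bar F=\pm1$, the further relation $g=\Gamma g$ defines $C(O_F^+)$. We may assume that $Q=F^*F=\diag(Q_j)$ and
\[
\Tr Q=\Tr Q^{-1}=\delta\ge n .
\]
For $U_F^+$ we may also take $F=Q^{1/2}$. When $\delta>2$, write $\delta=q+q^{-1}$ with $0<q<1$. Then $SU_q(2)=O^+_{F_q}$, where
\[
F_q=\begin{pmatrix}0&q^{1/2}\\-q^{-1/2}&0\end{pmatrix},\qquad Q_q=F_q^*F_q=\diag(q^{-1},q).
\]

The next definition is adapted from De Commer and Yamashita \cite{DCY2}.

\begin{definition}
A \textbf{$\delta$-graph} $X$ is a countable directed graph, with vertex set $I$ and edge weights $Q_e>0$, such that
\[
\sum_{s(e)=v}Q_e=\sum_{t(e)=v}Q_e^{-1}=\delta\qquad(v\in I).
\]
Let $\cE=\bigoplus_v\cE_v$ be a graded Hilbert module with projections $p_v$. An \textbf{$X$-column} is a bounded family $y_e\in\cL(\cE_{t(e)},\cE_{s(e)})$, viewed as an operator $\cE\to\bigoplus_e\cE_{s(e)}$. For a matrix $x$ made of $n$ such columns, put
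\[
\Gamma x=F_X\bar xF^{-1},\qquad F_X=\diag(Q_e^{1/2}).
\]
Its columns belong to the reversed graph. We call $x$ an \textbf{$\eps$-biunitary} if $\|y^*y-1\|\le\eps$ and $\|yy^*-1\|\le\eps$ for $y=x$ and $y=\Gamma x$. A \textbf{biunitary} is a $0$-biunitary.
\end{definition}

The in- and out-degrees of a $\delta$-graph are at most $\delta^2$. A graph with one vertex is just a diagonal parameter matrix. We also allow $F_q$ in place of $F_X$ or $F$, and we write $\Gamma$ for the inverse operation too. If the entries of $x$ and $y$ commute, then $\Gamma(xy)=\Gamma x\,\Gamma y$.

Put $x^\circ=x$ and $x^\bullet=\Gamma x$. For a word $\bc$ in the colours $\circ,\bullet$, let $x^{\bc}$ be the corresponding tensor product, with rows indexed by paths. A Temperley--Lieb diagram $T$ whose cups and caps join opposite colours defines matrices $T_F$ and $T_X$. Biunitarity gives
\begin{equation}\label{TL}
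x^{\bc'}T_F=T_X\,x^{\bc}.
\end{equation}

\begin{theorem}\label{known}
{\rm(1) (Banica \cite{Ban96,Ban97})} These diagrams span the intertwiners between the representations $g^{\bc}$ of $U_F^+$. An alternating word of length $l$ decomposes, as for $SU(2)$, into irreducibles of lengths $l,l-2,\dots$. It gains no invariant vectors on restriction to $O_F^+$.

{\rm(2) (Bichon, De Rijdt and Vaes \cite{BDV})} There is an $n\times2$ biunitary $w$ for $(F,F_q)$, generating a $*$-algebra $\cB$ with a faithful state $\omega$, with the following properties. The coefficients of the irreducible components $w^r$ of the $w^{\bc}$ form a basis of $\cB$, and $\omega(w^r)=0$ for nontrivial $r$. Moreover
\[
\omega(w^rTw^{r*})=\frac{\Tr(Q_rT)}{\Tr Q_r},\qquad
\omega(w_{jl}b)=Q_j(Q_q)_l\,\omega(bw_{jl}),
\]
where $Q_r$ is the restriction of a tensor power of $Q_q$. Exchanging $F$ and $F_q$ gives a $2\times n$ biunitary $\check w$ and a state $\check\omega$.
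\end{theorem}

Let $A(X,F)$ be the universal $C^*$-algebra generated by orthogonal projections $p_v$ and the entries of an $X\times n$ biunitary $u$. We only consider graphs for which all $p_v\ne0$. The formula $\beta(u)=ug$ defines an action of $U_F^+$. Averaging gives a conditional expectation $E$ with
\begin{equation}\label{E}
E(u^{\bc})=u^{\bc}\,h(g^{\bc}),
\end{equation}
where $h(g^{\bc})$ is the projection onto the invariant vectors. By \eqref{TL}, the range of $E$ is $c_0(I)$. We fix a probability measure $\nu$ of full support on $I$.

An \textbf{ergodic action}, or quantum homogeneous space, is a unital $C^*$-algebra $D$ with an action of $G$ whose fixed points are scalar. As with $C(G)$, we take $D$ to be the universal completion of its algebraic core. Its unique invariant state $\varphi_D$ is a KMS state \cite[Section 2]{BDV}.

\begin{proposition}\label{reduction}
Let $D$ be an ergodic action of $U_F^+$ or $O_F^+$. There is a $\delta$-graph $X$ such that the factorization property of $(A(X,F),\nu E)$ implies that of $(D,\varphi_D)$.
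\end{proposition}

\begin{proof}
The finitely generated equivariant Hilbert $D$-modules form a semisimple module category over $\operatorname{Rep}G$ \cite{DCY1}. Let $(N_v)_{v\in I}$ represent its simple objects, with $N_o=D$, and put $\tilde D=\mathcal K(\bigoplus N_v)$. Then $\tilde D^G=c_0(I)$ and $D=p_o\tilde Dp_o$.

The rows $r\in(p_v\tilde Dp_{v'})^n$ with $\beta(r)=rg$ are the morphisms $\mathbb C^n\otimes N_{v'}\to N_v$. Choose a basis $(r_e)$ of this space that is orthonormal for $rr'^*$ and orthogonal for $\sum_jQ_j^{-1}r_j^*r'_j$. Put $s(e)=v$ and $t(e)=v'$, and define $Q_e$ by $\sum_jQ_j^{-1}r_{ej}^*r_{ej}=Q_e^{-1}p_{v'}$. Semisimplicity, applied to $g$ and $\Gamma g$, says that $r=(r_{ej})$ is a biunitary. Taking traces in its relations shows that $X$ is a $\delta$-graph.

If $\beta(y)=yg^{\bc}$, then $yr^{\bc*}$ is invariant. Hence the entries of $r$ generate the core of $\tilde D$. For $G=U_F^+$, the map $A(X,F)\to\tilde D$ preserves the expectations, which are faithful on the cores. So it is an isomorphism of cores, and the claim follows.

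For $G=O_F^+$, consider the $*$-subalgebra of $M_2(A(X,F))$ generated by the $e_{12}\otimes u_{ej}$. It involves only alternating words, so its map to $M_2(\tilde D)$ preserves the expectations and is injective. The image contains the copy
\[
1\otimes d_{\rm even}+(e_{12}+e_{21})\otimes d_{\rm odd}
\]
of the core of $D$. All these subalgebras are invariant under the modular groups, and the claim follows again.
\end{proof}

Free Araki--Woods factors \cite{Shl} are QWEP \cite{PS,Nou}. In such a factor $(N,\varphi)$, choose a partition of unity $(p_v)$ in the centralizer with $\varphi(p_v)=\nu_v$. Choose generalized circular elements $c_{ej}^{(i)}$, $i\ge1$, which are $*$-free from each other and from the $p_v$, with
\[
\varphi(c_{ej}^*c_{ej})=\frac{Q_e^{-1}}{\delta\nu_{s(e)}},\qquad
\varphi(c_{ej}c_{ej}^*)=\frac{Q_j}{\delta\nu_{t(e)}} .
\]
Put $\bC_X^{(i)}=(p_{s(e)}c^{(i)}_{ej}p_{t(e)})_{e,j}$; compare \cite{BK}. By the free Wick formula, the $\ell^\infty(I)$-valued expectation of a tensor product of $l$ matrices $\bC_X^{(i)}$ or $\Gamma\bC_X^{(i)}$ is
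\begin{equation}\label{wick}
\delta^{-l/2}\sum_T T_XT_F^* .
\end{equation}
Here $T$ runs over the noncrossing pairings that join equal indices $i$ and opposite colours. We write $\bC_q^{(i)}$ for the $2\times2$ version, with $F_q$ on both sides.

\section{The Lifting Property}

In this section $\delta>2$ and $A=A(X,F)$. The letter $C$ denotes constants that depend only on $F$.

Let $\cB$ act on $L^2(\cB,\omega)$ by left multiplication. Write $\Omega$ for the vector $1$ and $\mathsf R(b)$ for right multiplication. Give the two columns of $w^\circ$ and of $w^\bullet$ the weights $-1$ and $1$. For a colour $\mathsf c$, let $\mathcal P_k^{\mathsf c}$ be the span of the weight zero products of $2k$ entries whose colours alternate, starting with $\mathsf c$. Put
\[
H_k^{\mathsf c}=\mathcal P_k^{\mathsf c}\ominus\mathcal P_{k-1}^{\mathsf c},\qquad
H^{\mathsf c}=\bigoplus_{k\ge0}H_k^{\mathsf c}.
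\]

Let $w'^{\mathsf c}=\mathsf R(Q_q^{-1}w^{\mathsf c*})$. Since $\mathsf R(w_{jl}^*)^*=Q_j(Q_q)_l\mathsf R(w_{jl})$, these two matrices are unitary and $\Gamma w'^\circ=w'^\bullet$. For $z\in\mathbb C^\times$ put
\[
\rho_z^{\mathsf c}=w^{\mathsf c}\diag(z,z^{-1})\,w'^{\mathsf c}.
\]
The entries of $\rho_z^\circ$ map $H^\bullet$ to $H^\circ$, and those of $\rho_z^\bullet$ map $H^\circ$ to $H^\bullet$. We restrict to these spaces. Then
\begin{equation}\label{rho}
(\rho_z^{\mathsf c})^{-*}=\rho^{\mathsf c}_{1/\bar z},\qquad
\Gamma\rho_z^\circ=\rho^\bullet_{1/\bar z},
\end{equation}
and $\rho_z^{\mathsf c}$ is tridiagonal with respect to the $H_k$. When convenient, we identify $H^\circ$ and $H^\bullet$ with one space $H$, matching the vectors $\Omega$.

For $1\le z<q^{-1}$ put $\kappa=1-qz$. Let $\Lambda$ act on $H_k^{\mathsf c}$ as the scalar $\Lambda_k$, where
\[
\Lambda_0=1,\qquad
\frac{\Lambda_{k+1}}{\Lambda_k}=z^2\,\frac{1-q^{2k+2}z^{-2}}{1-q^{2k+2}z^2}.
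\]
Then $1\le\Lambda_{k+m}/\Lambda_k\le C\kappa^{-1}z^{2m}$. So an operator $T$ of band width $m$ satisfies
\begin{equation}\label{band}
\|\Lambda^{1/2}T\Lambda^{-1/2}\|\le C\kappa^{-1/2}(2m+1)z^m\|T\|.
\end{equation}

Part (1) of the next lemma is the form of \cite[Section 4]{Voi} that we need. Write $\lambda^\infty$ for $g$ in the regular representation with infinite multiplicity.

\begin{lemma}\label{series}
{\rm(1)} The matrix $\hat\rho_z=\Lambda^{1/2}\rho_z^\circ\Lambda^{-1/2}$ is a biunitary with $\Gamma\hat\rho_z=\Lambda^{1/2}\rho_z^\bullet\Lambda^{-1/2}$. It is norm continuous in $z\in[1,q^{-1})$, and $\langle\Omega,\hat\rho_z\Omega\rangle=(z+z^{-1})/\delta$.

{\rm(2)} For each $\eps>0$ there are a norm continuous path $(\varrho_s)_{0\le s\le1}$ of $n\times n$ $\eps$-biunitaries and a unit vector $\xi$ with $\varrho_0=\lambda^\infty$ and $\|\langle\xi,\varrho_1\xi\rangle-1\|\le\eps$.
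\end{lemma}

\begin{proof}
(1) For a linear combination $a$ of alternating monomials in the entries of $g^\circ,g^\bullet$, define $\rho_z(a)$ by substitution. Put $\phi_z(a)=\langle\Omega,\rho_z(a)\Omega\rangle$. By Theorem \ref{known}(2), $\phi_z$ is the scalar $\chi_m(z)/\chi_m(q)$ on the irreducible of length $m$, where
\[
\chi_m(z)=z^m+z^{m-2}+\dots+z^{-m}.
\]
Thus $\phi_z=\phi_{1/z}$. For real $z$, \eqref{rho} now gives
\begin{equation}\label{sym}
\langle\rho_{1/z}(a)\Omega,\rho_z(b)\Omega\rangle
=\langle\rho_z(a)\Omega,\rho_{1/z}(b)\Omega\rangle .
\end{equation}

The $(i,j)$ entry of $\rho_z^\circ$ sends a coefficient $\xi^*w^{\bc}\eta\in\mathcal P_k^\bullet$ to the coefficient of $w^{\circ\bc\bullet}$ given by the vectors $e_i\otimes\xi\otimes F^{-*}e_j$ and
\[
q^{-1/2}z^{-1}\,e_2\otimes\eta\otimes e_1-q^{1/2}z\,e_1\otimes\eta\otimes e_2 .
\]
Modulo cups, which lower the length, $e_1\otimes e_2\equiv q\,e_2\otimes e_1$. Hence $e_1\otimes\eta\otimes e_2\equiv q^{2k+1}e_2\otimes\eta\otimes e_1$. So the block of $\rho_z$ from $H_k$ to $H_{k+1}$ is
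\[
f_k(z)=z^{-1}-q^{2k+2}z
\]
times a fixed matrix, and the ranges of the entries of that matrix span $H_{k+1}$. The same holds for the other colour.

As $f_k(z^{\pm1})\ne0$, the vectors $\rho_{z^{\pm1}}(a)\Omega$ with $\deg a\le k$ span $\mathcal P_k$. By \eqref{sym}, the map $\rho_z(a)\Omega\mapsto\rho_{1/z}(a)\Omega$ is well defined and symmetric. It preserves each $\mathcal P_k$, hence each $H_k$. Comparing the raising blocks shows that it equals $\Lambda$. Therefore $\Lambda\rho_z=\rho_{1/z}\Lambda$, and biunitarity follows from \eqref{rho}. Continuity holds because $\Lambda_{k+1}/\Lambda_k$ is continuous in $z$, uniformly in $k$.

(2) For $|z|=1$, the biunitary $\rho_z^\circ$ gives a representation on $H^\circ\oplus H^\bullet$ of the $*$-algebra generated by the $e_{12}\otimes g_{ij}$. Average its two vacuum states over the circle, against the normalized density $|1+z|^{2l}|z-\bar z|^2$. The averages vanish on all but finitely many irreducibles, so they are continuous for the reduced norm. As $l\to\infty$ they converge to the vacuum states at $z=1$.

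The two vacuum vectors are jointly cyclic at $z=1$. So that representation is continuous for the reduced norm. By Voiculescu's theorem \cite{V76}, $\rho_1^\circ\oplus\lambda^\infty$ is a norm limit of matrices $V_0\lambda^\infty V_1$ with $V_0,V_1$ unitary.

The unitary group is connected, so we can join $\lambda^\infty$ to such a matrix through biunitaries. Continue along a short segment to $\rho_1^\circ\oplus\lambda^\infty$, and then along $\hat\rho_z\oplus\lambda^\infty$ until $z$ is close to $q^{-1}$.
\end{proof}

\begin{lemma}\label{newton}
Let $x$ be an $X\times n$ $\eps$-biunitary on $\cE$, with $\eps\kappa^{-3}$ sufficiently small. There is a $C\eps^2\kappa^{-6}$-biunitary $x'$ on $\cE\otimes H$ with $\|x'-x\hat\rho_z\|\le C\eps\kappa^{-3}$.
\end{lemma}

\begin{proof}
We first correct the $X\times2$ $\eps$-biunitary $W=xw$ to an exact one. Write $W^{\mathsf c}=(s^{\mathsf c},t^{\mathsf c})$ in columns. Put $y^\sharp=F_X\bar y$ for columns of $X$, and $y^\sharp=-F_X^{-1}\bar y$ for columns of the reversed graph. Then
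\[
t^\bullet=-q^{1/2}s^{\circ\sharp},\qquad t^{\circ\sharp}=q^{1/2}s^\bullet .
\]
These formulas, and those below, also hold with the colours exchanged.

Let $\cL_0=\prod_v\cL(\cE_v)$, and define $\theta>1$ by $q\theta^2=z\theta^{-2}=\sqrt{1-\kappa}$. We consider elements of $\cL_0\odot\cB$, and matrices of columns, whose $\cB$-parts are alternating words with a given first colour, parity and weight. Complete each such space in the norm
\[
|y|=\inf\Big\{\sum_m\theta^m\|y_m\|:\ y=\sum_my_m,\ y_m\text{ of length at most }m\Big\}.
\]
These norms are submultiplicative, and $q|s^{\mathsf c}|^2\le q\theta^2(1+\eps)\le1-\kappa/4$.

We look for $\alpha^\circ=\alpha^{\circ*}$ in the space containing $s^{\circ*}s^\circ$, and $\mu^\circ$ in the space containing $t^{\circ*}s^\circ$, and likewise for $\bullet$. Put
\[
\tilde s^\circ=s^\circ(1+\alpha^\circ)+t^\circ\mu^\circ,\qquad
\tilde t^\bullet=-q^{1/2}\tilde s^{\circ\sharp}=(1+\alpha^\circ)t^\bullet-q\mu^{\circ*}s^\bullet .
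\]
The equations $\tilde s^{\bullet*}\tilde s^\bullet=1$ and $\tilde t^{\bullet*}\tilde s^\bullet=0$ take the form
\[
2\alpha^\bullet=R_1,\qquad
\mu^\bullet-q\,s^{\bullet*}\mu^\circ s^\bullet+t^{\bullet*}\alpha^\circ s^\bullet=R_2 .
\]
Here $R_1=R_1^*$ and $R_2$ are quadratic polynomials in the unknowns. Their constant and linear parts have norm at most $C\eps$, and their quadratic parts have norm at most $C$.

The left sides, for both colours, form a triangular linear system. By a Neumann series its inverse has norm at most $C/\kappa$. The contraction principle gives a solution of norm at most $C\eps/\kappa$.

Let $\tilde W^{\mathsf c}=(\tilde s^{\mathsf c},\tilde t^{\mathsf c})$, so that $\Gamma\tilde W^\circ=\tilde W^\bullet$. This matrix is invertible, and $\tilde W^{\mathsf c*}\tilde W^{\mathsf c}=\diag(1,m^{\mathsf c})$ with $m^{\mathsf c}$ close to $1$. Hence
\[
\tilde s^\circ\tilde s^{\circ*}+\tilde t^\circ(m^\circ)^{-1}\tilde t^{\circ*}=1 .
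\]
Apply the map $T\mapsto\sum_eQ_eT_{ee}$, which sends $1$ to $\delta$ and $yy'^*$ to $y^{\sharp*}y'^\sharp$. We obtain
\[
m^\bullet-1=q^2\,\tilde s^{\bullet*}\big(1-(m^\circ)^{-1}\big)\tilde s^\bullet .
\]
Since $q<1$, this equation and its counterpart force $m^\circ=m^\bullet=1$. So $\tilde W^\circ$ is a biunitary.

Now put
\[
Y^{\mathsf c}=\tilde W^{\mathsf c}\diag(z,z^{-1})\,w'^{\mathsf c}=(\tilde W^{\mathsf c}w^{\mathsf c*})\rho_z^{\mathsf c}.
\]
As in \eqref{rho},
\begin{equation}\label{alg}
(\Gamma Y^\circ)^*=(Y^\bullet)^{-1},\qquad(\Gamma Y^\bullet)^*=(Y^\circ)^{-1}.
\end{equation}
We have $|\tilde W^{\mathsf c}w^{\mathsf c*}-x^{\mathsf c}|\le C\eps/\kappa$, and a term of length at most $2m$ has band width $m$. Also $(2m+1)(z\theta^{-2})^m\le C/\kappa$. By \eqref{band}, the matrix $\hat Y^{\mathsf c}=\Lambda^{1/2}Y^{\mathsf c}\Lambda^{-1/2}$ is bounded and lies within $C\eps\kappa^{-3}$ of $(x\hat\rho_z)^{\mathsf c}$.

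The relations \eqref{alg} involve no adjoints of entries, so $\hat Y^\circ$ and $\hat Y^\bullet$ satisfy them too. Therefore
\[
x'=\tfrac12\big(\hat Y^\circ+(\hat Y^\circ)^{-*}\big)\quad\text{has}\quad
\Gamma x'=\tfrac12\big(\hat Y^\bullet+(\hat Y^\bullet)^{-*}\big).
\]
The lemma follows by polar decomposition, since $\frac12(t+t^{-1})-1=(t-1)^2/2t$.
\end{proof}

\begin{proposition}\label{dilation}
For every $\eta>0$ there is $\eps>0$ with the following property. For each $\eps$-biunitary $x$ on $\cE$, there is a completely positive contraction $\psi:A\to\cL(\cE)$ with $\psi(p_v)=p_v$ and $\|\psi(u_{ej})-x_{ej}\|\le\eta$.
\end{proposition}

\begin{proof}
Take $\kappa_k=4^{-k}\kappa_0$ with $\kappa_0$ small, and $\eps=\kappa_0^8$. Starting from $x_0=x$, Lemma \ref{newton} produces $\kappa_k^8$-biunitaries $x_k$ on $\cE_k=\cE\otimes H^{\otimes k}$ with $\|x_{k+1}-x_k\hat\rho_{z_k}\|\le C\kappa_k^5$.

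By Lemma \ref{series}(1), the isometry $\zeta\mapsto\zeta\otimes\Omega$ intertwines the entries of $x_k$ and $x_{k+1}$, and their adjoints, up to $C\kappa_k^{1/2}$. These errors are summable. So the compressions to $\cE$ of any $*$-polynomial in $x_k$ converge in norm.

The $x_k$ define a homomorphism $A\to\prod\cL(\cE_k)/\bigoplus\cL(\cE_k)$. Hence the limit of the compressions is a completely positive contraction $\psi$ on $A$, and $\|\psi(u_{ej})-x_{ej}\|\le C\kappa_0^{1/2}$.
\end{proof}

\begin{theorem}\label{LP}
If $\delta>2$, then $A(X,F)$ has the lifting property.
\end{theorem}

\begin{proof}
Let $\pi:\cF\to A$ be a surjection with $\cF$ separable. By Arveson \cite{Arv}, the liftable maps are closed in the point-norm topology. So it suffices to approximate the identity of $A$ by liftable maps.

Let $A$ act on the Hilbert module $A\otimes L^2(U_F^+)$ through $\beta$. The vectors $p_v\otimes1$ generate it as a bimodule, because $\beta(u^{\bc})^*u^{\bc}=g^{\bc*}$. Their coefficients are $p_vE(\cdot)p_{v'}$. Hence
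\[
A\otimes L^2(U_F^+)\cong\bigoplus_vL^2(A,\mathrm{ev}_v\circ E)\otimes p_vA,
\]
with $A$ acting on the first factors. By Kasparov's stabilization theorem, $u\lambda^\infty$ is a direct summand of a biunitary $y_0$ on $\mathcal H\otimes A$ that acts only on a graded Hilbert space $\mathcal H$. Thus $y_0$ lifts to a biunitary $\tilde y_0$ on $\cE=\mathcal H\otimes\cF$.

Replace this summand by $u\varrho_s$, with $\varrho_s$ from Lemma \ref{series}(2). This gives a path $y_s$ of $\eps$-biunitaries. The graded isometry $V:A\to\mathcal H\otimes A$ given by $a\mapsto a\otimes\xi$ satisfies $\|V^*(y_1)_{ej}V-u_{ej}\|\le\eps$.

Choose $m$ with $\|y_{(j+1)/m}-y_{j/m}\|\le\eps$ for all $j$. By the noncommutative Tietze theorem, lift $y_{j/m}$ to a matrix $\tilde y_j$ on $\cE$, for $1\le j\le m$. Let $f_0,\dots,f_m$ be the piecewise linear partition of unity on $[0,1]$ with $f_j(j/m)=1$.

The algebra $\cL_0=\prod_v\cL(\cE_v)$ embeds diagonally in
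\[
\cL_1=\prod_v\cL\Big(\cE_v^n\oplus\bigoplus_{t(e)=v}\cE_{s(e)}\oplus\bigoplus_{s(e)=v}\cE_{t(e)}\Big),
\]
which contains all $\tilde y_j$ and $\Gamma\tilde y_j$. Let $\mathcal J_i\subset\cL_i$ be the kernel of the map induced by $\pi$. Since the degrees are bounded, an approximate unit of $\mathcal J_0$ is one for $\mathcal J_1$. Passing to convex combinations, we get one, $(b_\iota)$, that is quasicentral in $\cL_1$.

The matrix
\[
x=\sum_j\tilde y_j\,f_j(1-b_\iota)
\]
lifts $y_1$. We claim that it is a $C\eps$-biunitary for suitable $\iota$. In an ultrapower, $b=(b_\iota)$ commutes with $\cL_1$. So $b$ is scalar in each irreducible representation of $C^*(\cL_1,b)$. If $b=1$ there, then $x$ becomes $\tilde y_0$. Otherwise $\mathcal J_1$ is killed, and $x$ becomes a convex combination of two consecutive $y_{j/m}$. The same applies to $\Gamma x$, which proves the claim.

Apply Proposition \ref{dilation} to $x$. Compress the resulting map by a contractive lift of $V$, and then by an approximate unit of $\cF$. Letting $\eps\to0$, we obtain completely positive contractions $\psi_k:A\to\cF$ with $\pi\psi_k(p_v)\to p_v$ and $\pi\psi_k(u_{ej})\to u_{ej}$. Each finite block $(u_{ej})_{t(e)=v}$ is a partial isometry whose support projections are diagonal matrices in the $p_v$. So its entries lie in the multiplicative domain of the limit map, and $\pi\psi_k\to\mathrm{id}$ pointwise.
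\end{proof}

\section{Approximate Biunitaries in a Free Araki--Woods Factor}

In this section all matrices are $2\times2$, and $g$ is the fundamental representation of $SU_q(2)$. We write $Q=Q_q$ and
\[
\Gamma\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}d^*&-qc^*\\-q^{-1}b^*&a^*\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

Put $S^{(i)}=(\bC_q^{(i)}+\Gamma\bC_q^{(i)})/\sqrt2$. The moments of these matrices are given by \eqref{wick} with colours ignored. Let $(\cM,\varphi)$ be the tensor product of the hyperfinite $\mathrm{II}_1$ factor $\mathcal R$ and the von Neumann algebra generated by their entries. By \eqref{wick},
\[
\alpha(S^{(i)})=g_1S^{(i)}g_3
\]
defines a state preserving two-sided action of $SU_q(2)$, trivial on $\mathcal R$. The subscripts denote tensor legs.

Call $Y\in M_2(\cM)$ \textbf{equivariant} if $\alpha(Y)=g_1Yg_3$. Then $\Gamma Y$ is equivariant too. The two maximal tori give a $\mathbb Z^2$-grading. The entries $a,b,c,d$ of an equivariant matrix have degrees
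\begin{equation}\label{deg}
(-1,-1),\quad(-1,1),\quad(1,-1),\quad(1,1).
\end{equation}
The modular condition reads
\begin{equation}\label{KMS}
\varphi(xy)=q^{i+j}\varphi(yx)\qquad\text{for $x$ of degree $(i,j)$.}
\end{equation}

For equivariant $Y,Y'$, the matrix $\varphi(Y^*Y')$ is a scalar, which we denote by $\langle Y,Y'\rangle$. The Schur orthogonality relations and \eqref{KMS} give
\begin{equation}\label{schur}
\varphi(Y_{ij}^*Y_{ij})=\delta^{-1}Q_i^{-1}\|Y\|_2^2,\qquad
\varphi(Y_{ij}Y_{ij}^*)=\delta^{-1}Q_j\|Y\|_2^2 .
\end{equation}
In particular $\Gamma$ is an antilinear isometry. Similarly, on the algebra
\[
\cN=\{Y:\alpha(Y)=g_3^*Yg_3\}
\]
the state $\varphi$ takes scalar values $\tau(Y)$, and $\tau$ is a trace by \eqref{KMS}.

\begin{theorem}\label{approx}
If $\delta\ge3$, there are equivariant unitaries $u_k\in M_2(\cM)$ with $\|u_k-\Gamma u_k\|_2\to0$.
\end{theorem}

We maximize $f(u)=\re\langle u,\Gamma u\rangle$ over the equivariant unitaries. Such unitaries exist. Indeed, the moments of $S^*S$ and $SS^*$ are the Catalan numbers, so the polar part of $S$ is unitary. Let $(u_k)$ be a maximizing sequence. After relabelling, it involves only the $S^{(i)}$ with $i$ even.

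The formula $\vartheta(S^{(i)})=\Sigma S^{(i)*}\Sigma$ defines a state preserving automorphism of $\cM$, since it only replaces the circular elements $S^{(i)}_{21}$ by their adjoints. It exchanges the two sides of $\alpha$, through the automorphism $g\mapsto\Sigma g^*\Sigma$ of $C(SU_q(2))$. Hence $u_k'=\Sigma\vartheta(u_k)^*\Sigma$ is an equivariant unitary, and $f(u_k')=f(u_k)$.

Pass to a subsequence along which $(u_k,u_k')$ converges in $*$-distribution to a pair $(u,u')$. The $*$-algebra generated by the limit, modulo null elements, inherits $\alpha$ and \eqref{KMS}. So \eqref{schur} and the trace $\tau$ are available there, and also in its free product with the odd $S^{(i)}$.

Let $\cA$ and $\cA'$ be the $*$-algebras generated by the entries of $u$ and of $u'$. Let $K=L^2(\cA,\varphi)$, with cyclic vector $\Omega$. Put
\[
P=u^*\Gamma u,\qquad P'=u'^*\Gamma u'.
\]

\begin{lemma}\label{hessian}
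The matrix $P$ is self-adjoint. For every self-adjoint $Z\in M_2(B(K))$ of finite rank,
\begin{equation}\label{H}
\Tr(PZ^2)\ge\Tr(uZu^*Z^t).
\end{equation}
\end{lemma}

\begin{proof}
We work in the free product just mentioned. By complete reducibility, each $Y\in\cN$ is the value of a formal polynomial with the same transformation rule. It can therefore be evaluated at $(u_k,u_k')$, with bounded norm.

For $Y=Y^*$ this gives $f(ue^{itY})\le f(u)$. The derivative at $0$ is $2\operatorname{Im}\tau(YP)$, so $P=P^*$. Likewise $P'=P'^*$.

For arbitrary $Y\in\cN$, use $M_2\otimes\mathcal R\cong\mathcal R$ and the competitor
\[
\begin{pmatrix}u&0\\0&u'\end{pmatrix}\exp it\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.
\]
The second derivative at $0$ gives $\tau(Y^*\mathsf QY)\ge0$, where
\[
\mathsf QY=PY+YP'+\Theta Y+\Theta^{-1}Y,\qquad
\Theta Y=u^*\Gamma(u'Y^*)=u^*F_q(Yu'^*)^tF_q^{-1}.
\]
The map $\Theta$ is a linear isometric bijection of $\cN$. So $\mathsf Q$ is a positive operator on $\cN$.

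We next remove the equivariance condition on $Y$. Let $V\subset\cA$ and $V'\subset\cA'$ be finite dimensional, self-adjoint, invariant subspaces. Let $L$ be a finite dimensional invariant space of centered polynomials in the odd $S^{(i)}$. By freeness, $\cA L\cA'\cong\cA\otimes L\otimes\cA'$ isometrically. The formula for $\mathsf Q$ does not affect the middle factor. So its compression to $M_2(VLV')$ is $\mathsf Q_0\otimes1_L$, where $\mathsf Q_0$ acts on $M_2\otimes V\otimes V'$. This compression preserves
\[
\cN_L=\cN\cap M_2(VLV')
\]
and is positive there.

The elements of $\cN_L$ are the comodule maps $W\to V\otimes L\otimes V'$, for a fixed four dimensional comodule $W$. Choose $L\cong\bar V\otimes W\otimes\bar V'$. This is possible: the constituents of this comodule have left and right lengths of equal parity, and products of entries of distinct odd $S^{(i)}$ realize each such constituent infinitely often.

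The two coevaluation maps then define an element of $\cN_L$ whose slices by functionals on $L$ span $M_2\otimes V\otimes V'$. So any polynomial that annihilates $\mathsf Q_0\otimes1_L$ on $\cN_L$ annihilates $\mathsf Q_0$. Therefore all eigenvalues of $\mathsf Q_0$ are nonnegative.

Finally, we make $\mathsf Q_0$ Hermitian. The matrices $D_1=-i\Sigma F_q$ and $D_2=-D_1$ are diagonal with determinant $1$. Through $\alpha$ they define an algebra automorphism $\chi$ of $\cA'$ with
\[
\chi(u')=D_1u'D_2,\qquad\chi(u'^*)=D_2^{-1}u'^*D_1^{-1}.
\]
Identify $x\otimes y\in\cA\otimes\cA'$ with the rank one operator $|x\Omega\rangle\langle\chi(y)^*\Omega|$ from $L^2(\cA')$ to $K$. Then multiply the resulting matrices on the right by $D_2^{-1}$.

Under this identification the terms $PY$ and $YP'$ keep their form. Since $F_qD_1^{-1}=F_q^{-1}D_2^{-1}=i\Sigma$, the map $\Theta$ becomes
\[
Y\longmapsto-u^*\Sigma(Yu'^*)^t\Sigma,
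\]
which is unitary for the Hilbert--Schmidt norm. By \eqref{KMS}, the orthogonal complement of $V'$ is self-adjoint, so the compression remains orthogonal. Thus $\mathsf Q_0$ is Hermitian for the Hilbert--Schmidt norm, and hence positive. Letting $V$ and $V'$ increase, we get
\[
\Tr(Y^*PY)+\Tr(YP'Y^*)\ge2\re\Tr\big((uY)^*\Sigma(Yu'^*)^t\Sigma\big)
\]
for all Hilbert--Schmidt $Y$.

By construction, $L^2(\cA')$ can be identified with $K$ so that $u'=\Sigma u^*\Sigma$. Then $P'=\Sigma uPu^*\Sigma$, and $Y=Zu^*\Sigma$ gives \eqref{H}.
\end{proof}

The bound $\delta\ge3$, that is $q\le(3-\sqrt5)/2$, is used only in the next lemma.

\begin{lemma}\label{survival}
Let $\delta\ge3$. Let $u=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be a unitary matrix of operators on a $\mathbb Z^2$-graded Hilbert space, with degrees \eqref{deg}. Suppose that $P=u^*\Gamma u$ is self-adjoint and satisfies \eqref{H}. Let $\eta$ be a unit vector of degree $0$ with
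\[
\|b\eta\|^2=\frac{q^2}{1+q^2},\qquad\|b^*\eta\|=q\|c^*\eta\| .
\]
Then $\eta_k=d^k\eta$ does not tend to $0$, and $(u-\Gamma u)_{ij}\eta_k\to0$ for all $i,j$.
\end{lemma}

\begin{proof}
Put
\begin{gather*}
n_k=\|\eta_k\|^2,\qquad r_k=(n_{k+1}/n_k)^{1/2},\qquad\beta_k=\|b\eta_k\|,\\
p_k=\langle\eta_k,P_{22}\eta_k\rangle,\qquad\eps_k=\|(P-1)(e_2\otimes\eta_k)\| .
\end{gather*}
Terms with $n_k=0$ are omitted below. Unitarity and $\|d^*\eta_{k+1}\|^2\ge n_{k+1}^2/n_k$ give
\begin{equation}\label{f1}
\beta_k^2=n_k-n_{k+1},\qquad\|c^*\eta_{k+1}\|^2\le r_k^2\beta_k^2 .
\end{equation}
Since $P_{12}=P_{21}^*=db-q^{-1}bd$, we have
\begin{equation}\label{f2}
\beta_{k+1}\le q(\beta_k+\|P_{12}\eta_k\|)\le q(\beta_k+\eps_k).
\end{equation}
From $\|P\zeta\|=\|(\Gamma u)\zeta\|$ we get $\|P_{22}\|\le\sqrt{1+q^2}\le1.1$, and also
\begin{equation}\label{f3}
\begin{split}
p_k&=n_k+\tfrac12\big(q^2\|c^*\eta_k\|^2-\|b^*\eta_k\|^2-\eps_k^2\big),\\
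q^2\langle\eta_k,P_{11}\eta_k\rangle&\le q^2n_k+\tfrac12\|b^*\eta_k\|^2 .
\end{split}
\end{equation}

For real $\gamma$, apply \eqref{H} to $Z=\left(\begin{smallmatrix}0&qy^*\\qy&z\end{smallmatrix}\right)$, where
\[
z=\gamma|\eta_0\rangle\langle\eta_0|+\sum_{k=1}^mn_k^{-1/2}|\eta_k\rangle\langle\eta_k|,\qquad
y=\sum_{k=1}^{m-1}n_k^{-1/2}|b\eta_k\rangle\langle\eta_{k+1}| .
\]
Here $z$ has degree $0$ and $y$ has degree $(-2,0)$. Only terms of degree $0$ contribute to a trace, so
\begin{align*}
\Tr(PZ^2)&=\gamma^2p_0+\sum_{k=1}^mp_k+q^2\sum_{k=1}^{m-1}r_k^2\langle b\eta_k,P_{22}b\eta_k\rangle\\
&\qquad+q^2\sum_{k=1}^{m-1}(1-r_k^2)\langle\eta_{k+1},P_{11}\eta_{k+1}\rangle,\\
\Tr(uZu^*Z^t)&=\Tr(dzd^*z)+2q\re\Tr(bzd^*y^*)\\
&=\gamma n_1^{3/2}+\sum_{k=1}^{m-1}\big(r_k^3n_k+2qr_k^2\beta_k^2\big).
\end{align*}
Insert \eqref{f1} and \eqref{f3}. The terms $\|b^*\eta_k\|^2$ have nonpositive total coefficient, and we drop them. Also $n_k(1-r_k^3)=\beta_k^2\big(1+r_k^2/(1+r_k)\big)$. We obtain
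\begin{equation}\label{key}
\tfrac12\sum_{k=1}^m\eps_k^2\le\gamma^2p_0-\gamma n_1^{3/2}+\tfrac12q^2n_1\beta_0^2+n_m+B\sum_{k=1}^{m-1}\beta_k^2,
\end{equation}
where
\[
B=\max_{0\le r\le1}\Big(1+\frac{r^2}{1+r}-(2q-2.6q^2)r^2\Big).
\]

In particular $\eps_k\to0$, so $(a^*-d)\eta_k\to0$. By \eqref{f1}, $b\eta_k$ and $c^*\eta_k$ tend to $0$. Unitarity then gives, in turn,
\[
d^*\eta_{k+1}-\eta_k\to0,\qquad b^*\eta_k\to0,\qquad a\eta_{k+1}-\eta_k\to0,\qquad c\eta_k\to0 .
\]
This proves the second assertion.

Suppose now that $n_k\to0$, so that $\sum_{k\ge1}\beta_k^2=n_1$. By \eqref{f2} and the Cauchy--Schwarz inequality,
\[
2\beta_{k+1}^2\le\tfrac12\eps_k^2+B'\beta_k^2,\qquad B'=\frac{2q^2}{1-4q^2}.
\]
Summing over $k\ge1$ and using \eqref{key}, we get
\begin{equation}\label{quad}
0\le\gamma^2p_0-\gamma n_1^{3/2}+n_1\Big(B+B'+\tfrac12q^2\beta_0^2-2+\frac{2\beta_1^2}{n_1}\Big).
\end{equation}

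We bound the bracket. If $q\le0.3$, then $B\le1.5$ and $B'\le0.282$. If $0.3\le q\le(3-\sqrt5)/2$, then $B'\le0.701$ and $2q-2.6q^2\ge0.36$. In that case $B\le1.14$, because $r^2/(1+r)-0.36r^2$ increases on $[0,1]$. In both cases
\[
B+B'+\tfrac12q^2\beta_0^2\le1.851 .
\]
The hypotheses on $\eta$ give $n_1=(1+q^2)^{-1}$ and $\|P(e_2\otimes\eta)\|=1$. Hence $\|P_{12}\eta\|^2\le1-p_0^2$. By \eqref{f2} and the Cauchy--Schwarz inequality,
\[
\frac{\beta_1^2}{n_1}\le\Big(0.146+0.409\sqrt{1-p_0^2}\Big)^2\le0.555\big(0.146+0.409(1-p_0^2)\big).
\]
So the bracket in \eqref{quad} is at most $0.47-0.45p_0^2$.

Since \eqref{quad} holds for all real $\gamma$, we must have $p_0>0$ and
\[
n_1^2\le4p_0(0.47-0.45p_0^2).
\]
The right side is less than $0.74$ for all $p_0>0$, while $n_1^2>0.76$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $u=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the limit constructed above, and let $\Phi=u-\Gamma u$. We show that $\Phi=0$. The element
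\[
x=\sum_{i,j}Q_j^{-1}\Phi_{ij}^*\Phi_{ij}
\]
is positive and invariant. By \eqref{schur}, Lemma \ref{survival} applies to $\eta=\Omega$. It gives $xd^k\Omega\to0$.

The elements $xa^k$ and $xd^k$ are the two extreme diagonal coefficients of the compression of $xu^{\otimes k}$ to the irreducible of length $k$. Schur orthogonality for that representation, followed by \eqref{KMS}, gives
\[
\|xd^k\Omega\|^2=q^{-2k}\|xa^k\Omega\|^2=\|a^{*k}x\Omega\|^2 .
\]
Hence $a^{*k}x\Omega\to0$.

Now consider $\Sigma u^*\Sigma=\left(\begin{smallmatrix}d^*&b^*\\c^*&a^*\end{smallmatrix}\right)$ on $K$. It has degrees \eqref{deg} after the two coordinates are exchanged. Its matrix $P$ is $\Sigma uPu^*\Sigma$, which is self-adjoint. It satisfies \eqref{H}, as one sees by substituting $u^*\Sigma Z\Sigma u$ for $Z$.

If $x\ne0$, then $\eta=x\Omega/\|x\Omega\|$ meets the hypotheses of Lemma \ref{survival} for this unitary, by \eqref{schur} applied to $ux$ and $xu$. The lemma says that $a^{*k}x\Omega$ does not tend to $0$, a contradiction. So $x=0$, and $\Phi=0$.
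\end{proof}

\section{The Factorization Property for $U_F^+$, $O_F^+$ and Their Ergodic Actions}

\begin{theorem}\label{graph}
If $\delta\ge3$, then $(A(X,F),\nu E)$ has the factorization property.
\end{theorem}

\begin{proof}
By \eqref{wick}, the substitution
\[
S^{(i)}\longmapsto e_{12}\otimes\bC_q^{(i)}+e_{21}\otimes\Gamma\bC_q^{(i)}
\]
preserves moments, so it extends to a normal embedding of $\cM$. By Theorem \ref{known}(1), every equivariant matrix is a weak limit of sums of terms
\[
r\otimes T'\big(S^{(i_1)}\otimes\dots\otimes S^{(i_l)}\big)T,
\]
where $r\in\mathcal R$, $l$ is odd, and $T,T'$ are diagrams.

The unitaries $u_k$ of Theorem \ref{approx} therefore become $e_{12}\otimes v_k+e_{21}\otimes v_k'$. Here $v_k$ and $v_k'$ are unitaries, and $\Gamma v_k-v_k'\to0$ $*$-strongly by \eqref{schur}. Moreover $v_k$ is a weak limit of sums of terms
\begin{equation}\label{terms}
r\otimes T'\big(\bC_q^{(i_1)}\otimes\Gamma\bC_q^{(i_2)}\otimes\dots\otimes\bC_q^{(i_l)}\big)T .
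\end{equation}

Let $u$ again denote the canonical biunitary of $A(X,F)$. In the tensor product of the GNS von Neumann algebras, form the $X\times n$ unitaries
\[
U_k=u\,w\,v_k\,\check w .
\]
By \eqref{TL} and \eqref{wick}, the matrices $uw\,\bC_q^{(i)}\check w$ have the same $\ell^\infty(I)$-valued moments as the $\bC_X^{(i)}$. By \eqref{TL} again, multiplying \eqref{terms} by $uw$ and $\check w$ gives the same expression in these new matrices, with diagrams $T'_X$ and $T_F$.

We may thus regard $U_k$ as a matrix over the QWEP algebra $\mathcal R\bar\otimes N$, where $N$ is the free Araki--Woods factor of Section 2. Its $(e,j)$ entry is a modular eigenvector with eigenvalue $Q_eQ_j\nu_{s(e)}/\nu_{t(e)}$. Indeed, this is true for $\bC_X^{(i)}$, the weights cancel across each cup and cap, and the factors $\nu$ telescope along paths.

It remains to identify the limiting moments. Along a subsequence, $v_k$ converges in $*$-distribution to a biunitary $v$. Then $U_k$ converges to the biunitary $U=uwv\check w$. Theorem \ref{known}(2) gives $\check\omega(\check w^{\bc})=\check w^{\bc}h(g^{\bc})$. So the expectation of $U^{\bc}$ is $U^{\bc}h(g^{\bc})$. By \eqref{TL}, this matrix is the same for all $X\times n$ biunitaries, and by \eqref{E} it equals $E(u^{\bc})$.

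Lemma \ref{criterion} and Theorem \ref{LP} complete the proof.
\end{proof}

\begin{theorem}\label{ergodic}
Let $G$ be $U_F^+$ or $O_F^+$, where $F$ has size at least $3$, or more generally $\delta\ge3$. For every ergodic action $D$ of $G$, the pair $(D,\varphi_D)$ has the factorization property. In particular, if $\varphi_D$ is a trace, it is amenable.
\end{theorem}

\begin{proof}
Combine Theorem \ref{graph} and Proposition \ref{reduction}.
\end{proof}

\begin{theorem}\label{main}
$\widehat{U_F^+}$ has the factorization property for every $n$ and every $F\in GL_n(\mathbb C)$. So does $\widehat{O_F^+}$, for every $F$ with $F\bar F=\pm1$.
\end{theorem}

\begin{proof}
For $n\ge3$, apply Theorem \ref{ergodic} to $D=C(G)$. The algebras $C(O_F^+)$ with $n\le2$, and $C(U_F^+)$ with $n=1$, are nuclear.

There remains $U_F^+$ with $n=2$. If $\delta=2$, this is $U_2^+$, which is covered by \cite{BW}. If $\delta>2$, then $C(U_F^+)$ has the lifting property by Theorem \ref{LP}. By De Commer \cite{DC}, $L^\infty(U_F^+)$ is a free Araki--Woods factor, hence QWEP. Lemma \ref{criterion} applies, with a constant sequence.
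\end{proof}

\begin{remark}
The ergodic actions of $O_F^+$ are classified by pointed weighted graphs, finite or infinite \cite{DCY2}. Besides the quotients by quantum subgroups, they include the actions of large multiplicity found in \cite{BDV}. Theorem \ref{ergodic} covers all of them.
\end{remark}

\begin{problem}
Does Theorem \ref{approx} hold for $2<\delta<3$? The estimate in Lemma \ref{survival} does not cover this range. A positive answer would extend Theorem \ref{ergodic} to all non-Kac $U_F^+$ with $n=2$.
\end{problem}

\begin{problem}
Let $B$ be a finite dimensional $C^*$-algebra with a faithful non-tracial state. Does the dual of its quantum automorphism group have the factorization property?
\end{problem}

\end{document}
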